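\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}{Remark}[section]
\newtheorem{esem}{Example}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{A Short Proof of the $2$-Factoriality\\ of the O'Grady Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Perego's theorem that O'Grady's singular moduli
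spaces $M_{10}$ and $M_{6}$ are $2$-factorial and not locally factorial. The
two spaces are treated together, and their symplectic resolutions are not used.
Twice a Weil divisor is Cartier by a dimension count on the Quot scheme, combined
with Grothendieck's parafactoriality theorem and Kempf's descent lemma. A divisor
of non-locally free sheaves fails to be Cartier because it is smooth at a
singular point of the moduli space.
\end{abstract}

\section{Introduction}

O'Grady's irreducible symplectic manifolds of dimension $10$ and $6$ are
resolutions of two singular moduli spaces of sheaves (see \cite{OG1},
\cite{OG2}). Let $S$ be a complex projective K3 or abelian surface whose
N\'eron--Severi group is generated by an ample class $H$, and let $M_{v}$ be the
moduli space of $H$-semistable sheaves on $S$ with Mukai vector $v=(2,0,-2)$.
If $S$ is K3, one sets $M_{10}:=M_{v}$. If $S$ is abelian, $M_{6}$ is the fiber
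over the origin of
$$a_{v}:M_{v}\longrightarrow S\times\widehat{S},\qquad
a_{v}([\sE]):=\Big(\sum c_{2}(\sE),\det(\sE)\Big).$$
It is customary to suppose $H^{2}=2$, but this will play no role here.

Kaledin, Lehn and Sorger proved in \cite{KLS} that, for general polarizations,
most singular moduli spaces of sheaves on K3 and abelian surfaces are locally
factorial. O'Grady's spaces are among the exceptions to their theorem, and
were settled by Perego. The purpose of this note is to give a simpler proof
of his result, Theorem 1.1 in \cite{P}:

\begin{thm}
\label{thm:main}
The spaces $M_{10}$ and $M_{6}$ are normal projective varieties, and they are
$2$-factorial: on each of them, $2D$ is Cartier for every Weil divisor $D$, and
some Weil divisor is not Cartier.
\end{thm}

The proof in \cite{P} starts from the symplectic resolutions and from
Rapagnetta's computation of their second integral cohomology (\cite{R1},
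\cite{R2}). It then finds all the divisor classes of each of the two spaces, by
comparing the morphisms of Donaldson and Le Potier. Perego and Rapagnetta
\cite{PR} later determined the index of factoriality for all Mukai vectors $2w$
with $w^{2}=2$, again from the cohomology of the resolution, which they compute
by deformation to O'Grady's examples. On the local side, Lehn and Sorger
\cite{LS} identified the worst singularity of $M_{v}$, up to a smooth factor,
with a nilpotent orbit closure in $\mathfrak{sp}_{4}$, whose
$\mathbb{Q}$-factoriality is noted in Remark 4.6 of \cite{KL}. We use none of
these results, and we do not compute any Picard group. Our proof consists of
two observations.

The first is that a divisor of non-locally free sheaves is \emph{smooth} at a
general singular point of $M_{v}$, so that it cannot be Cartier. This divisor,
and the description of its points as kernels, come from \cite{OG1} and
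\cite{OG2} (see also \cite{N}). On $M_{10}$ it is the divisor which is shown in
\cite{P} not to be Cartier, by means of intersection numbers on the resolution.

The second concerns the locus $\Omega$ of the points $[\sF\oplus\sF]$. Outside
$\Omega$ the singularities are of type $A_{1}$, so twice any Weil divisor is
Cartier there. Now the preimage of $\Omega$ in the Quot scheme has
\emph{codimension at least four}, which allows us to extend line bundles across
it, and the stabilizer $PGL_{2}$ has no non-trivial character, which allows us to
descend them. The use of descent for such questions is due to Dr\'ezet and
Narasimhan \cite{DN}, and its combination with Grothendieck's theorem on
complete intersections is the method of \cite{KLS}. There it serves to prove
that the Quot scheme is locally factorial, an argument which breaks down for our
$v$ because of singularities in codimension three. Our point is that the method
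still applies over $\Omega$, the only place where it is needed.

In section 2 we collect the standard facts on $M_{v}$ and produce a divisor
which is not Cartier. In section 3 we extend line bundles across $\Omega$, and
in section 4 we conclude.

\section{The failure of local factoriality}

In this section we fix the notation, construct a one-parameter family of sheaves,
and use it to show that neither $M_{10}$ nor $M_{6}$ is locally factorial.

\subsection{Generalities on $M_{10}$ and $M_{6}$}

Let $w:=(1,0,-1)$. Put $k:=2$ if $S$ is K3, and $k:=1$ if $S$ is abelian. The
moduli space $M_{w}$ parameterizes the sheaves $L\otimes\sI_{Z}$, where
$L\in\Pic^{0}(S)$ and $Z\subseteq S$ has length $k$. It is smooth and irreducible
of dimension 4. For $\sF,\sF'\in M_{w}$, Riemann--Roch and Serre duality show
that $\Ext^{1}(\sF,\sF')$ has dimension 4 if $\sF\simeq\sF'$, and 2 otherwise.

Since $S$ has Picard number one, a strictly semistable sheaf with Mukai vector
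$v=2w$ is an extension of two sheaves of $M_{w}$. Hence the strictly semistable
locus $\Sigma=\{[\sF\oplus\sF']\}\subseteq M_{v}$ is irreducible of dimension 8,
and its closed subset $\Omega=\{[\sF\oplus\sF]\}$ has dimension 4.

By construction there is a good quotient $q:R\longrightarrow M_{v}=R\git G$,
where $R$ is an open subset of a Quot scheme and $G=PGL_{N}$ (see \cite{HL},
Chapter 4). We write $\sE_{r}$ for the sheaf parameterized by $r\in R$. The
stabilizer of $r$ is $\Aut(\sE_{r})/\C^{*}$, and the orbit of $r$ is closed if
and only if $\sE_{r}$ is polystable. We quote two general results on this
construction.

\begin{thm}
\label{thm:kls}(\textbf{Mukai}, \textbf{Kaledin--Lehn--Sorger}).
The space $M_{v}$ is a normal irreducible projective variety of dimension $10$,
smooth outside $\Sigma$. The scheme $R$ is a normal local complete
intersection of pure dimension $\dim G+10$.
\end{thm}

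\begin{proof}
See section 3 and Theorem 4.4 in \cite{KLS}, and section 4.5 in \cite{HL} for
the smoothness.
\end{proof}

\begin{thm}
\label{thm:slice}(\textbf{Luna}, \textbf{Kuranishi}).
Let $\sE=\sE_{r}$ be polystable, and let $\Gamma$ be the stabilizer of $r$. There
is a $\Gamma$-invariant locally closed affine subscheme $U\subseteq R$ containing
$r$, with the following properties.
\begin{enumerate}
\item The map $G\times^{\Gamma}U\longrightarrow R$ is \'etale, and so is
$(U\cap Y)\git\Gamma\longrightarrow q(Y)$ for every reduced closed
$G$-invariant subscheme $Y\subseteq R$.
\item The Kodaira--Spencer map $T_{r}U\longrightarrow\Ext^{1}(\sE,\sE)$ is a
$\Gamma$-equivariant isomorphism.
\item The formal germ of $U$ at $r$ is equivariantly isomorphic to the zero scheme
of an equivariant formal map
$f:\Ext^{1}(\sE,\sE)\longrightarrow\Ext^{2}(\sE,\sE)_{0}$ with leading term
$e\mapsto\frac{1}{2}e\cup e$. Here the subscript denotes the traceless part.
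\end{enumerate}
\end{thm}

\begin{proof}
See \cite{Lu}, and sections 2.5 and 2.6 in \cite{KLS}.
\end{proof}

We apply this only to $\sE=\sF_{1}\oplus\sF_{2}$, where $\sF_{1},\sF_{2}\in M_{w}$
are not isomorphic. Then $\Gamma=\C^{*}$, and
$\Ext^{1}(\sE,\sE)=N_{0}\oplus N_{+}\oplus N_{-}$, where
$$N_{0}=\bigoplus_{i=1,2}\Ext^{1}(\sF_{i},\sF_{i}),\qquad
N_{+}=\Ext^{1}(\sF_{2},\sF_{1}),\qquad N_{-}=\Ext^{1}(\sF_{1},\sF_{2})$$
have weights $0,1,-1$ and dimensions $8,2,2$. The next lemma is well known
(compare Proposition 1.4.1 in \cite{OG1}); we include its proof.

\begin{lem}
\label{lem:a1}
If $p\in\Sigma\setminus\Omega$, then
$\widehat{\sO}_{M_{v},p}\simeq
\C[[z_{1},\dots,z_{8},s_{1}^{2},s_{1}s_{2},s_{2}^{2}]]$.
In particular, $M_{v}$ is singular at $p$.
\end{lem}

\begin{proof}
The space $\Ext^{2}(\sE,\sE)_{0}$ is a line of weight 0, so $f$ is a single
invariant power series. Its leading term is a non-zero multiple of the Serre
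pairing between $N_{+}$ and $N_{-}$. We write it as $x_{1}y_{2}-x_{2}y_{1}$,
where $z$, $x$, $y$ are coordinates on $N_{0}$, $N_{+}$, $N_{-}$. The direct sums
of deformations of $\sF_{1}$ and $\sF_{2}$ give an 8-dimensional set of
$\Gamma$-fixed points of $U$ through $r$, so $f(z,0,0)=0$. Thus
$f=\sum c_{ij}x_{i}y_{j}$ with $c_{ij}$ invariant, and an equivariant change of
the coordinates $y$ makes $f=x_{1}y_{2}-x_{2}y_{1}$. The invariants of
$\C[[z,x,y]]/(f)$ are then the power series in $z$ and in $u_{ij}=x_{i}y_{j}$,
with the relations $u_{12}=u_{21}$ and $u_{11}u_{22}=u_{12}^{2}$.
\end{proof}

To treat the two examples at once, let $(M,A):=(M_{10},\{0\})$ if $S$ is K3, and
$(M,A):=(M_{6},S\times\widehat{S})$ if $S$ is abelian. The connected group $A$
acts on $M_{v}$ by $(P,L)\cdot\sE:=t_{P*}\sE\otimes L$, where $t_{P}$ is the
translation by $P$.

\begin{lem}
\label{lem:cover}
The map $\tau:M\times A\longrightarrow M_{v}$ given by the action is finite,
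\'etale and surjective, and $M$ is a normal irreducible projective variety.
\end{lem}

\begin{proof}
We may suppose $S$ abelian. As our sheaves have rank 2 and $c_{2}=2$, we have
$a_{v}(g\cdot\sE)=a_{v}(\sE)+2g$ for $g\in A$. So $\tau$ is the base change by
$a_{v}$ of the multiplication by 2 on $A$. This gives everything except the
connectedness of $M$. Each connected component of $M\times A$ maps onto $M_{v}$,
so each connected component of $M$ meets $\Sigma$. But $M\cap\Sigma$ is
irreducible, being the image of $A$ under
$g\mapsto[g\cdot\sI_{0}\oplus(-g)\cdot\sI_{0}]$.
\end{proof}

\subsection{A flat family}

A \emph{singular point} of a sheaf is a point where it is not locally free. Let
$B^{0}\subseteq M_{v}$ be the constructible set of stable sheaves with at least
$2k$ singular points, and let $B$ be its closure, with the reduced structure.

We call a point $p=[\sF_{1}\oplus\sF_{2}]\in\Sigma$, with
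$\sF_{i}=L_{i}\otimes\sI_{Z_{i}}$, \emph{general} if $Z_{1}\cup Z_{2}$ consists
of $2k$ distinct points and, when $S$ is abelian, $L_{1}\not\simeq L_{2}$. Such
points are dense in $\Sigma$.

\begin{esem}
\label{esem:family}
Let $p$ be general, and choose $P_{1}\in Z_{1}$ and $P_{2}\in Z_{2}$. Trivialize
$L_{1}$ and $L_{2}$ along $Z_{1}\cup Z_{2}$, using global trivializations if $S$
is K3. For $t\in\C$, let
$$\varphi_{t}:L_{1}\oplus L_{2}\longrightarrow\sO_{Z_{1}}\oplus\sO_{Z_{2}}$$
be given by the linear form $(1,t)$ at $P_{1}$ and by $(t,1)$ at $P_{2}$. If $S$
is K3, we use $(1,0)$ at the other point of $Z_{1}$ and $(0,1)$ at the other
point of $Z_{2}$. Every $\varphi_{t}$ is surjective, so the kernels
$\mathscr{K}_{t}$ form a flat family. Each $\mathscr{K}_{t}$ has $2k$ singular
points, and $\mathscr{K}_{0}=\sF_{1}\oplus\sF_{2}$.
\end{esem}

\begin{lem}
\label{lem:contains}
The locus $\Sigma$ is contained in an irreducible component $B'$ of $B$, and
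$\dim B'\geq 9$.
\end{lem}

\begin{proof}
Semistability is open, so $\mathscr{K}_{t}$ is semistable for all but finitely
many $t$. We claim that it is then stable if $t\neq 0,\pm1$. Otherwise it
contains a sheaf $L\otimes\sI_{Z}\in M_{w}$. Taking double duals, we get a
non-zero map $\iota:L\longrightarrow L_{1}\oplus L_{2}$ such that
$\varphi_{t}\circ\iota$ vanishes outside $Z$. So at least $k$ of the $2k$ linear
forms vanish on $\iota$. If $S$ is K3, this is impossible because $\iota$ is a
constant vector and the four forms are pairwise independent. If $S$ is abelian,
it is impossible because the image of $\iota$ is $L_{1}$ or $L_{2}$, and
$t\neq 0$.

Hence $p=[\mathscr{K}_{0}]$ lies in $B$ for every general $p$, and the
irreducible set $\Sigma$ lies in a component $B'$ of $B$. As $B'$ contains stable
points, $\dim B'>\dim\Sigma=8$.
\end{proof}

\subsection{A Weil divisor which is not Cartier}

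The main step of this section is the following:

\begin{prop}
\label{prop:smooth}
At a general point $p\in\Sigma$, the scheme $B$ is smooth of dimension $9$.
\end{prop}

\begin{proof}
Let $Y\subseteq R$ be the closure of $q^{-1}(B^{0})$, with the reduced structure.
It is closed and invariant, so $q(Y)=B$ and there is $r\in Y$ such that
$\sE_{r}=\sE=\sF_{1}\oplus\sF_{2}$ is the polystable representative of $p$. For
$\xi\in T_{r}Y$, let $\xi_{\pm}\in N_{\pm}$ be the components of its
Kodaira--Spencer class.

\textit{Step 1: the extension classes $\xi_{\pm}$ are locally trivial on $S$.}
We use the analytic topology. Let $P\in Z_{2}$, let $(\sO,\mathfrak{m})$ be the
local ring of $S$ at $P$, and let $a,b$ be coordinates centered at $P$. The stalk
$\sE_{P}=\sO\oplus\mathfrak{m}$ is the cokernel of
$(0,a,b):\sO\longrightarrow\sO^{3}$. By flatness, near $(r,P)$ the universal
sheaf on $R\times S$ is the cokernel of a vector $(h,a',b')$ which restricts to
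$(0,a,b)$ on $\{r\}\times S$. The equations $a'=b'=0$ define the graph of a germ
$\sigma:(R,r)\longrightarrow(S,P)$. So for $r'$ near $r$ the sheaf $\sE_{r'}$ has
at most one singular point near $P$, and it has one exactly when the function
$$\eta(r'):=h(r',\sigma(r'))$$
vanishes. The same description holds at the points of $Z_{1}$, and $\sE_{r'}$ is
locally free away from these $2k$ neighborhoods. Therefore, near $r$, the
function $\eta$ vanishes on $q^{-1}(B^{0})$, and hence on $Y$. Since $h$ is zero
on $\{r\}\times S$, we get
$$0=d\eta(\xi)=(\partial_{\xi}h)(P).$$
Now the Kodaira--Spencer class of $\xi$ in
$\Ext^{1}_{\sO}(\sE_{P},\sE_{P})=\sE_{P}/\mathfrak{m}\sE_{P}=\C^{3}$ is, up to
sign, the value of $\partial_{\xi}(h,a',b')$ at $P$. Its first coordinate is the
image of $\xi_{+}$ in $\Ext^{1}_{\sO}(\mathfrak{m},\sO)=\sO/\mathfrak{m}$, which
is thus zero. As $\sF_{2}$ is locally free outside $Z_{2}$, the class $\xi_{+}$
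is locally trivial. By symmetry, so is $\xi_{-}$.

\textit{Step 2: conclusion.} The locally trivial classes in $N_{+}$ form the
subspace
$$H^{1}(S,\mathscr{H}om(\sF_{2},\sF_{1}))=H^{1}(S,L\otimes\sI_{Z_{1}}),
\qquad L:=L_{1}\otimes L_{2}^{-1}.$$
Since $h^{1}(L)=0$, its dimension is $k-h^{0}(L)$, which is 1 on both surfaces.
The same holds in $N_{-}$. By Step 1, the weights $0,1,-1$ then occur in
$T_{r}(U\cap Y)$ with multiplicities at most $8,1,1$. By Theorem
\ref{thm:slice}, the ring $\widehat{\sO}_{B,p}$ is a quotient of
$$\C[[z_{1},\dots,z_{8},x,y]]^{\C^{*}}=\C[[z_{1},\dots,z_{8},xy]].$$
This is a regular local ring of dimension 9, and $\dim_{p}B\geq 9$ by Lemma
\ref{lem:contains}. So the quotient map is an isomorphism.
\end{proof}

\begin{prop}
\label{prop:notfact}
There is a Weil divisor on $M$ which is not Cartier.
\end{prop}

\begin{proof}
By Lemma \ref{lem:a1} and Proposition \ref{prop:smooth}, $B'$ is a prime divisor
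which passes through a singular point of $M_{v}$ and is smooth there. The
connected group $A$ preserves $B$, hence $B'$, so $\tau^{-1}(B')=D\times A$ with
$D:=B'\cap M$. As $\tau$ is \'etale and surjective, $D$ is a reduced divisor
which passes through a singular point of $M$ and is smooth there. If $D$ were
Cartier, the Zariski tangent space of $M$ at that point would have dimension at
most $\dim D+1=\dim M$, a contradiction.
\end{proof}

\section{Line bundles near $\Omega$}

In this section we show that the points of $\Omega$ impose no further condition
for a Weil divisor to be Cartier.

\subsection{Extension and descent}

We need two classical results.

\begin{thm}
\label{thm:groth}(\textbf{Grothendieck}).
On a normal variety which is a local complete intersection, a Weil divisor which
is Cartier outside a closed subset of codimension at least $4$ is Cartier.
\end{thm}

\begin{proof}
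By \cite{G}, Expos\'e XI, Th\'eor\`eme 3.13 (ii), the punctured spectrum of a
complete intersection local ring of dimension at least 4 has trivial Picard
group. If the divisor were not Cartier, this would give a contradiction at a
generic point of its non-Cartier locus.
\end{proof}

\begin{thm}
\label{thm:kempf}(\textbf{Kempf}).
Let $X\longrightarrow X\git G$ be a good quotient of a complex variety by a
reductive group. A $G$-linearized line bundle on $X$ is the pull-back of a line
bundle on $X\git G$ if and only if, at every point with closed orbit, the
stabilizer acts trivially on the fiber.
\end{thm}

\begin{proof}
See Th\'eor\`eme 2.3 in \cite{DN}.
\end{proof}

\subsection{Extension across $\Omega$}

\begin{lem}
\label{lem:codim}
The closed subset $q^{-1}(\Omega)$ has codimension at least $4$ in $R$.
\end{lem}

\begin{proof}
The fiber of $q$ over $[\sF\oplus\sF]$ parameterizes extensions of $\sF$ by
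$\sF$. The split one gives an orbit of dimension $\dim G-3$. The others give a
family of orbits indexed by $\mathbb{P}(\Ext^{1}(\sF,\sF))=\mathbb{P}^{3}$. Each
of these has dimension at most $\dim G-1$, since an extension $\sE$ has the
non-scalar endomorphism $\sE\twoheadrightarrow\sF\hookrightarrow\sE$. The fiber
has thus dimension at most $\dim G+2$, and
\[\dim q^{-1}(\Omega)\leq 4+\dim G+2=\dim R-4.\qedhere\]
\end{proof}

Let $M':=M\times A$ and $\Omega':=\tau^{-1}(\Omega)$.

\begin{prop}
\label{prop:extend}
A Weil divisor $D$ on $M'$ which is Cartier on $M'\setminus\Omega'$ is Cartier.
\end{prop}

\begin{proof}
Let $q':R'\longrightarrow M'$ be the base change of $q$ by $\tau$. It is a good
quotient by $G$, with the same fibers and stabilizers as $q$. As $R'$ is \'etale
over $R$, it is a normal local complete intersection. It is irreducible, since
$M'$ and $G$ are connected.

Pull back the Cartier divisor $D_{|M'\setminus\Omega'}$ by $q'$, and let $\Delta$
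be its closure in $R'$. By Lemma \ref{lem:codim} and Theorem \ref{thm:groth},
$\Delta$ is Cartier. It is $G$-invariant, so the action of $G$ on rational
functions linearizes $\sO(\Delta)$. Consider the stabilizer of a point with closed
orbit. Over $M'\setminus\Omega'$ it acts trivially on the fiber, because there
$\sO(\Delta)$ is a pull-back. Over $\Omega'$ it is
$\Aut(\sF\oplus\sF)/\C^{*}=PGL_{2}$, which has no non-trivial character. By
Theorem \ref{thm:kempf}, $\sO(\Delta)$ descends to a line bundle
$\mathscr{L}=(q'_{*}\sO(\Delta))^{G}$ on $M'$. The reflexive sheaves
$\mathscr{L}$ and $\sO(D)$ agree outside $\Omega'$, which has codimension 6 in
the normal variety $M'$. Hence $\sO(D)\simeq\mathscr{L}$.
\end{proof}

\section{The $2$-factoriality of $M_{10}$ and $M_{6}$}

It remains to put the previous results together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:cover} and Proposition \ref{prop:notfact}, $M$ is a normal
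projective variety carrying a Weil divisor which is not Cartier. Let $D$ be any
Weil divisor on $M$, and let $D':=D\times A$.

Let $p$ be a singular point of $M'\setminus\Omega'$. Then
$\tau(p)\in\Sigma\setminus\Omega$, so by Lemma \ref{lem:a1} the factorial ring
$\C[[z_{1},\dots,z_{8},s_{1},s_{2}]]$ is a finite extension of degree 2 of
$\widehat{\sO}_{M',p}$. Taking norms, we see that the class group
$\Cl(\widehat{\sO}_{M',p})$ is killed by 2. By faithful flatness
$\Cl(\sO_{M',p})$ injects into it, so $2D'$ is Cartier at $p$.

Thus $2D'$ is Cartier on $M'\setminus\Omega'$, and by Proposition
\ref{prop:extend} it is Cartier on $M'$. Finally, $\sO(2D')$ is the pull-back of
$\sO(2D)$ under the projection $M\times A\longrightarrow M$. Restricting it to
$M\times\{0\}$, we conclude that $\sO(2D)$ is invertible.
\end{proof}

\begin{oss}
The argument also shows that $\Cl(M)/\Pic(M)\simeq\Z/2\Z$, in agreement with
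the class groups computed in \cite{P}. Indeed, the ring of Lemma \ref{lem:a1}
has class group $\Z/2\Z$, and its non-trivial class is not Cartier at any point
of the 8-dimensional singular locus. As $\tau^{-1}(\Sigma)=(M\cap\Sigma)\times A$
is irreducible of dimension 8, a Weil divisor on $M'$ is Cartier either at no
point of $\tau^{-1}(\Sigma\setminus\Omega)$ or at all of them. In the second case
it is Cartier by Proposition \ref{prop:extend}. So $\Cl(M)/\Pic(M)$ injects into
$\Z/2\Z$, and it is non-trivial by Proposition \ref{prop:notfact}.
\end{oss}

\end{document}
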